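\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{dx}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}

\begin{document}
\title[The best stability constant of the CKN inequalities]{The best constant in the stability of the $L^{2}$-Caffarelli-Kohn-Nirenberg inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best stability constant of the scale invariant $L^{2}$-Caffarelli-Kohn-Nirenberg inequalities for real-valued functions, together with all cases of equality, in every dimension $N\geq2$ and for all parameters for which optimizers exist. The largest constant known so far is a spectral gap, which has been stated to be sharp. We show that it is not sharp when the gap comes from the radial mode alone. The radial gap has to be multiplied by a number between $\frac{13}{10}$ and $\frac{e}{e-1}$, the unique root of an explicit scalar equation. We also obtain explicit constants for the stability with prescribed norm.
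\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the $L^{2}$-Caffarelli-Kohn-Nirenberg inequality \cite{CKN}: for $N\geq2$, $a,b\in\R$ and $u\in C_{0}^{\infty}(\R^{N}\setminus\{0\})$,
\begin{equation}
\left(\int_{\R^{N}}\frac{|\nabla u|^{2}}{|x|^{2b}}\dx\right)^{\frac12}
\left(\int_{\R^{N}}\frac{|u|^{2}}{|x|^{2a}}\dx\right)^{\frac12}
\geq\frac{\nu+|\gamma|}{2}\int_{\R^{N}}\frac{|u|^{2}}{|x|^{a+b+1}}\dx,
\label{CKN}
\end{equation}
where
\[
\gamma:=b+1-a,\qquad\nu:=|N-2-2b|.
\]
With $b=0$, the choices $a=-1$, $0$ and $1$ give the Heisenberg Uncertainty Principle, the Hydrogen Uncertainty Principle and the Hardy inequality. The constant in (\ref{CKN}) is sharp, by the work of Costa \cite{Cos08} and of Catrina and Costa \cite{CC09}; see also \cite{CFL21}. It is not attained when $\gamma=0$. When $\gamma\neq0$, which we assume from now on, the optimizers form the cone
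\[
E_{a,b}=\left\{\alpha|x|^{\mu}e^{-\beta|x|^{\gamma}}:\alpha\in\R,\ \beta>0\right\},\qquad
\mu:=\frac{\nu\operatorname{sign}\gamma-(N-2-2b)}{2}.
\]

We denote the three integrals in (\ref{CKN}), from left to right, by $A(u)$, $B(u)$ and $\|u\|^{2}$. Functions are real-valued, and $X_{a,b}$ is the completion of $C_{0}^{\infty}(\R^{N}\setminus\{0\})$ in the norm $(A+B)^{1/2}$. If $\gamma>0$ and $b<\frac{N-2}{2}$, a cut-off at the origin shows that $X_{a,b}$ contains $C_{0}^{\infty}(\R^{N})$. The deficit and the two distances that we use are
\begin{gather*}
\delta_{1}(u):=\sqrt{A(u)B(u)}-\frac{\nu+|\gamma|}{2}\|u\|^{2},\\
d_{1}(u):=\inf_{v\in E_{a,b}}\|u-v\|,\qquad
d_{2}(u):=\inf\left\{\|u-v\|:v\in E_{a,b},\ \|v\|=\|u\|\right\}.
\end{gather*}

The problem of bounding a deficit from below by the distance to the optimizers goes back to Brezis and Lieb \cite{BL85}, and was solved for the Sobolev inequality by Bianchi and Egnell \cite{BE91}. K\"onig \cite{Kon23} showed that the best constant in the Bianchi-Egnell inequality is not the one predicted by linearization. For the Heisenberg Uncertainty Principle, stability was proved by McCurdy and Venkatraman \cite{McV21}, with explicit constants by Fathi \cite{Fat21}, and in the sharp forms $\delta_{1}\geq d_{1}^{2}$ and $\delta_{1}\geq\frac12d_{2}^{2}$ by Cazacu, Flynn, Lam and Lu \cite{CFLL}. The last paper also treats a segment of weighted inequalities.

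\medskip

\textbf{Theorem (Cazacu-Flynn-Lam-Lu \cite{CFLL}).} \textit{If $0\leq b<\frac{N-2}{2}$, $a\leq\frac{Nb}{N-2}$ and $a+b+1=\frac{2bN}{N-2}$, then $\delta_{1}(u)\geq C\,d_{2}(u)^{2}\geq C\,d_{1}(u)^{2}$ on $X_{a,b}$ for some $C=C(N,a,b)>0$.}

\medskip

Further parameters were covered in \cite{DFLL}. The strongest result to date is due to Do, Lam, Lu and Nguyen. To state it, let
\[
\Lambda:=\frac{\sqrt{\nu^{2}+4(N-1)}-\nu}{2}.
\]

\medskip

\textbf{Theorem (Do-Lam-Lu-Nguyen \cite[Theorem 1.1]{DLLN}).} \textit{For all $a\neq b+1$,}
\begin{equation}
\delta_{1}(u)\geq\min\{\Lambda,|\gamma|\}\,d_{1}(u)^{2}.
\label{gap}
\end{equation}

\medskip

The numbers $\Lambda$ and $|\gamma|$ are the angular and the radial spectral gaps of the scale non-invariant deficit
\[
Q(u):=\frac{A(u)+B(u)}{2}-\frac{\nu+|\gamma|}{2}\|u\|^{2},
\]
and their minimum gives the sharp constant of the weighted Poincar\'e inequality from which (\ref{gap}) is derived. It is stated in \cite{DLLN} that the constant is sharp and attained in (\ref{gap}) as well. This is true when $\Lambda\leq|\gamma|$, but we will see that it fails whenever $\Lambda>|\gamma|$. The reason is that the first excited radial mode is tangent to $E_{a,b}$, while $d_{1}$ involves a minimization over all dilations; see Remark \ref{r1}. The next radial eigenvalue $2|\gamma|$ does not give the answer either. The best radial constant lies strictly between the two, and it is attained at a positive distance from $E_{a,b}$.

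Our purpose is to compute this constant. Put
\[
s:=1+\frac{\nu}{|\gamma|}\geq1,\qquad
p_{n}(y):=\frac{s(s+1)\cdots(s+n-1)}{n!}\,y^{n}(1-y)^{s}\quad(n\geq0,\ 0\leq y<1),
\]
and let $\kappa=\kappa(s)$ be the solution in $(1,2)$ of
\begin{equation}
\max_{0<y<1}\ \sum_{n\ \odd}\frac{p_{n}(y)}{\kappa-n}=\frac1\kappa.
\label{kappa}
\end{equation}
By Lemma \ref{lk} below, $\kappa$ exists and is unique, the maximum is attained at a single point $y_{s}$, and
\begin{equation}
\frac{13}{10}<\kappa(s)<\frac{e}{e-1}<\frac85\qquad\text{for all }s\geq1.
\label{bounds}
\end{equation}
With $\rho:=\frac{2}{|\gamma|}|x|^{\gamma}$ and the Laguerre polynomials $L_{n}^{\alpha}$, we also set
\[
G(x):=|x|^{\mu}e^{-\rho/2},\qquad
U(x):=G(x)\sum_{n\ \odd}\frac{y_{s}^{n/2}}{\kappa-n}L_{n}^{s-1}(\rho).
\]
The series converges in $X_{a,b}$. Our main result reads as follows.

\begin{theorem}
\label{E1}Let $N\geq2$, $a\neq b+1$ and
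\[
S(N,a,b):=\min\left\{\Lambda,\ \kappa(s)|\gamma|\right\}.
\]
Then for all $u\in X_{a,b}$,
\[
\delta_{1}(u)\geq S(N,a,b)\,d_{1}(u)^{2}.
\]
The constant is the best possible, and it is attained outside $E_{a,b}$. Equality holds if and only if $u(\lambda x)=u_{0}(x)+u_{1}(x)$ for some $\lambda>0$, where
\begin{enumerate}
\item $u_{0}$ is a multiple of $G$ or, provided that $\kappa|\gamma|\leq\Lambda$, a multiple of $U$;
\item $u_{1}=\frac{\zeta\cdot x}{|x|}\rho^{\Lambda/|\gamma|}G$ with $\zeta\in\R^{N}$, and $\zeta=0$ if $\Lambda>\kappa|\gamma|$.
\end{enumerate}
\end{theorem}

Theorem \ref{E1} is strictly stronger than (\ref{gap}) exactly when $\Lambda>|\gamma|$, that is, in the unbounded open region
\[
0<|\gamma|\left(|\gamma|+\nu\right)<N-1.
\]
This region contains all the inequalities between the Hydrogen Uncertainty Principle and the Hardy inequality ($b=0$, $0<a<1$). On the segment of \cite{CFLL} one has $s=\frac N2$ and $0<\gamma\leq2$, and the region is the part where $\gamma^{2}<\frac{2(N-1)}{N}$. We also prove that the best constant among radial functions is always $\kappa|\gamma|$ (Theorem \ref{Trad}). For the Heisenberg Uncertainty Principle on radial functions it is therefore $2\kappa(\frac N2)$, whereas the spectral gap is $2$.

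The deficit $\delta_{2}(u):=A(u)B(u)-\frac{(\nu+|\gamma|)^{2}}{4}\|u\|^{4}$ equals $\delta_{1}(u)^{2}+(\nu+|\gamma|)\|u\|^{2}\delta_{1}(u)$. Hence Theorem \ref{E1} gives

\begin{corollary}
With $S=S(N,a,b)$, for all $u\in X_{a,b}$,
\[
\delta_{2}(u)\geq(\nu+|\gamma|)S\,\|u\|^{2}d_{1}(u)^{2}+S^{2}d_{1}(u)^{4},
\]
with the same cases of equality as in Theorem \ref{E1}.
\end{corollary}

For the distance $d_{2}$, we obtain the following explicit form of the theorem of \cite{CFLL}, valid for all parameters.

\begin{theorem}
\label{E2}Let $N\geq2$ and $a\neq b+1$. Then for all $u\in X_{a,b}$,
\[
\delta_{1}(u)\geq\frac12\min\left\{\Lambda,\ \frac{17}{10}|\gamma|\right\}d_{2}(u)^{2}.
\]
If $\Lambda\leq\frac{17}{10}|\gamma|$, the constant is the best possible and is attained outside $E_{a,b}$. In all other cases, the best constant is less than $\frac32$ times the stated one.
\end{theorem}

We do not determine the exact constant for $d_{2}$ when $\Lambda>\frac{17}{10}|\gamma|$.

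As in \cite{CFLL}, we first estimate $Q$ and then optimize over dilations. As in \cite{DLLN}, we diagonalize $Q$ with spherical harmonics and Laguerre polynomials. The new step takes the place of the Poincar\'e inequality, which compares $u$ with a single optimizer. We test $u$ against a signed combination of two optimizers at different scales. The combination is selected from an explicit curve, according to the first two Laguerre coefficients of $u$, so that a square can be completed in an indefinite quadratic form.

It matters here that the functions are real-valued, as they are in \cite{CFLL} and in \cite[Theorem 1.1]{DLLN}. For complex-valued functions and complex multiples of the optimizers, which is the setting of \cite{DLLN2}, the spectral gap is the best constant (Remark \ref{r1}). Similarly, Wei and Wu \cite{WW} proved that $|\gamma|$ is the best constant for the inequality with the radial derivative, whose optimizers carry an arbitrary angular factor. Their equality cases combine the first two Laguerre modes with orthogonal angular factors, and Remark \ref{r1} is close to their analysis of these two modes.

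In Section 2 we express the deficit and the distances in the Laguerre basis. In Section 3 we study equation (\ref{kappa}), solve the radial problem, and then prove Theorems \ref{E1} and \ref{E2}.

\section{$L^{2}$-Caffarelli-Kohn-Nirenberg identities in the Laguerre basis}

\subsection{Identities for the deficit}

For $u\in C_{0}^{\infty}(\R^{N}\setminus\{0\})$, write
\[
u(x)=\sqrt2\,|x|^{-\frac{N-2-2b}{2}}w(\rho,\theta),\qquad\theta=\frac{x}{|x|}.
\]
Polar coordinates and one integration by parts give
\begin{gather*}
\|u\|^{2}=\iint w^{2}\,d\rho\,d\theta,\qquad
B(u)=2|\gamma|\iint\frac\rho4w^{2}\,d\rho\,d\theta,\\
A(u)=2|\gamma|\iint\left(\rho w_{\rho}^{2}+\frac{\nu^{2}w^{2}+4|\nabla_{\theta}w|^{2}}{4\gamma^{2}\rho}\right)d\rho\,d\theta,
\end{gather*}
where the integrals are over $(0,\infty)\times\mathbb{S}^{N-1}$. Thus, on spherical harmonics of degree $\ell$, $\frac12(A+B)$ is $|\gamma|$ times the quadratic form of
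\[
H_{\ell}=-\partial_{\rho}\,\rho\,\partial_{\rho}+\frac{\alpha_{\ell}^{2}}{4\rho}+\frac\rho4,\qquad
\alpha_{\ell}:=\frac{\sqrt{\nu^{2}+4\ell(\ell+N-2)}}{|\gamma|}.
\]
Note that $\alpha_{0}=s-1$. By \cite[Section 5.1 and Theorem 5.7.1]{Sze}, for each $\ell$ the functions
\[
f_{n,\ell}(\rho)=\left(\frac{n!}{\Gamma(n+\alpha_{\ell}+1)}\right)^{\frac12}\rho^{\alpha_{\ell}/2}e^{-\rho/2}L_{n}^{\alpha_{\ell}}(\rho),\qquad n\geq0,
\]
form an orthonormal basis of $L^{2}(0,\infty)$ and satisfy $H_{\ell}f_{n,\ell}=\left(n+\frac{\alpha_{\ell}+1}{2}\right)f_{n,\ell}$. Let $\{Y_{\ell,j}\}$ be a real orthonormal basis of spherical harmonics, and let $\varphi_{n,\ell,j}$ be the function $u$ that corresponds to $w=f_{n,\ell}Y_{\ell,j}$. We write $c_{n,\ell,j}$ for the coefficients of $u$ in this $\|\cdot\|$-orthonormal basis. For $\ell=0$ we abbreviate to $\varphi_{n}$ and $c_{n}$, and we put $c=(c_{n})_{n\geq0}$.

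\begin{lemma}
\label{l1}Let $\Lambda_{\ell}:=\frac{|\gamma|}{2}(\alpha_{\ell}-\alpha_{0})$, so that $0=\Lambda_{0}<\Lambda_{1}=\Lambda<\Lambda_{2}<\cdots$. For $u\in X_{a,b}$,
\begin{equation}
Q(u)=\sum_{n,\ell,j}\left(n|\gamma|+\Lambda_{\ell}\right)c_{n,\ell,j}^{2}.
\label{Q}
\end{equation}
Every square summable family for which this sum is finite defines an element of $X_{a,b}$.
\end{lemma}

\begin{proof}
Each $\varphi_{n,\ell,j}$ has finite $A+B$, and $f_{n,\ell}$ is bounded and decays exponentially. Use a standard cut-off at $\rho=\infty$ and a logarithmic cut-off $\chi$ at $\rho=0$, for which $\int\rho\,\chi'(\rho)^{2}d\rho$ is arbitrarily small. This shows that $\varphi_{n,\ell,j}\in X_{a,b}$.

Let $\mathcal{E}$ be the bilinear form of $\frac12(A+B)$. Integration by parts gives
\[
\mathcal{E}(u,\varphi_{n,\ell,j})=\left(n|\gamma|+\Lambda_{\ell}+\frac{\nu+|\gamma|}{2}\right)c_{n,\ell,j}
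\]
for $u\in C_{0}^{\infty}(\R^{N}\setminus\{0\})$, and hence for $u\in X_{a,b}$, by density and (\ref{CKN}). So the $\varphi_{n,\ell,j}$ are a complete orthogonal system in $(X_{a,b},\mathcal{E})$. Both assertions follow from Parseval's identity.
\end{proof}

The map $w\mapsto\lambda^{1/2}w(\lambda\rho,\theta)$ acts on $u$ as a dilation times a constant; we denote it by $D_{\lambda}$. It preserves $\|\cdot\|$, $E_{a,b}$, $d_{1}$ and $d_{2}$, and it multiplies $A$ by $\lambda$ and $B$ by $\lambda^{-1}$. Therefore, as in \cite{CFLL},
\begin{equation}
\delta_{1}(u)=\min_{\lambda>0}Q(D_{\lambda}u).
\label{scale}
\end{equation}
In particular, for $i=1,2$ and any constant $K$, the inequality $\delta_{1}\geq Kd_{i}^{2}$ holds on $X_{a,b}$ if and only if $Q\geq Kd_{i}^{2}$ does. In that case, $u$ gives equality in the former if and only if some $D_{\lambda}u$ gives equality in the latter. The same is true within the radial class.

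\subsection{Identities for the distances}

The elements of $E_{a,b}$ of norm one are $\pm D_{\lambda}\varphi_{0}$. Write $\lambda=\frac{1+z}{1-z}$ with $-1<z<1$. The generating function \cite[(5.1.9)]{Sze}
\[
\sum_{n\geq0}L_{n}^{s-1}(\rho)z^{n}=(1-z)^{-s}e^{-\frac{\rho z}{1-z}}
\]
shows that $D_{\lambda}\varphi_{0}=\sum_{n}g_{n}(z)\varphi_{n}$, where
\[
g_{n}(z):=(1-z^{2})^{\frac s2}\left(\frac{s(s+1)\cdots(s+n-1)}{n!}\right)^{\frac12}z^{n},\qquad g_{n}(z)^{2}=p_{n}(z^{2}).
\]
The unit vectors $g(z)=(g_{n}(z))_{n\geq0}$ of $\ell^{2}$ are the $SU(1,1)$ coherent states \cite{Per} with real parameter. Expanding $\|u-\alpha D_{\lambda}\varphi_{0}\|^{2}$, we arrive at

\begin{lemma}
\label{l2}Let $M(c):=\sup_{-1<z<1}|\langle c,g(z)\rangle|$. For $u\in X_{a,b}$,
\[
d_{1}(u)^{2}=\|u\|^{2}-M(c)^{2},\qquad d_{2}(u)^{2}=2\|u\|^{2}-2\|u\|M(c).
\]
\end{lemma}

For example, if $u=\varphi_{1}$, then $M(c)^{2}$ is the number
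\begin{equation}
P:=\max_{0<y<1}p_{1}(y)=p_{1}\left(\frac{1}{s+1}\right)=\left(\frac{s}{s+1}\right)^{s+1}\in\left[\frac14,\frac1e\right).
\label{P}
\end{equation}

\begin{remark}
\label{r1}Let $\Lambda>|\gamma|$. One can already see that equality in (\ref{gap}) forces $u\in E_{a,b}$. After a dilation we have $A(u)=B(u)$, so that
\[
Q(u)=\delta_{1}(u)=|\gamma|d_{1}(u)^{2}\leq|\gamma|\left(\|u\|^{2}-c_{0}^{2}\right).
\]
By (\ref{Q}), $u=c_{0}\varphi_{0}+c_{1}\varphi_{1}$. For such functions $A(u)-B(u)=2|\gamma|\sqrt s\,c_{0}c_{1}$, so $c_{0}c_{1}=0$. But $\varphi_{1}$ does not give equality, since $\delta_{1}(\varphi_{1})=|\gamma|$ and $d_{1}(\varphi_{1})^{2}=1-P$.

With complex scalars, on the other hand, $\varphi_{0}+i\varphi_{1}$ has deficit $|\gamma|$ and squared distance $2-\sup_{z}(1-z^{2})^{s}(1+sz^{2})=1$.
\end{remark}

\section{The sharp stability of the Caffarelli-Kohn-Nirenberg inequalities}

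We treat the radial functions first, since they carry the whole difficulty. We will often use that $\sum_{n}p_{n}(y)=1$ and that, because $(s-1)(n-1)\geq0$,
\begin{equation}
\frac{p_{n+1}(y)}{p_{n}(y)}=\frac{(s+n)y}{n+1}\leq\frac{(s+1)y}{2}\qquad(n\geq1).
\label{ratio}
\end{equation}
In particular,
\begin{equation}
\sum_{n\geq3,\ \odd}p_{n}\left(\frac{1}{s+1}\right)\leq\frac P3.
\label{tail}
\end{equation}

\subsection{The constant $\kappa$}

For $1<k<2$ and $0<y<1$, let
\[
F(k,y):=\sum_{n\ \odd}\frac{k}{k-n}\,p_{n}(y),
\]
so that (\ref{kappa}) reads $\max_{y}F(\kappa,y)=1$.

\begin{lemma}
\label{lk}Equation (\ref{kappa}) has a unique solution $\kappa\in(1,2)$, and (\ref{bounds}) holds. The maximum is attained at a unique point $y_{s}$, and $y_{s}\leq\frac{1}{s+1}$. Moreover, $|F(\kappa,y)|\leq1$ for all $y$.
\end{lemma}

\begin{proof}
The coefficients $\frac{k}{k-n}$ tend to $0$ as $n\to\infty$, uniformly in $k$. Hence $F$ extends continuously to $(1,2)\times[0,1]$, with value $0$ at $y=0$ and $y=1$. It is positive for small $y>0$, and strictly decreasing in $k$ for $0<y<1$. So $\max_{y}F(k,y)$ is attained in $(0,1)$, and it is continuous and strictly decreasing in $k$.

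For $k=\frac{e}{e-1}$ we have $F(k,y)\leq\frac{k}{k-1}P=eP<1$. On the other hand, by (\ref{P}) and (\ref{tail}),
\[
F\left(\frac{13}{10},\frac{1}{s+1}\right)\geq\left(\frac{13}{3}-\frac13\cdot\frac{13}{17}\right)P\geq\frac{52}{51}>1.
\]
This proves the first assertion.

Next, $F(\kappa,y)=(1-y)^{s}\phi(y)$, where the power series $\phi$ has no constant term and has nonpositive coefficients after the linear one. Thus $\phi$ is concave, and $\log F(\kappa,\cdot)$ is strictly concave on the interval where $\phi>0$. So $y_{s}$ is unique. Also $F(\kappa,y)=p_{1}(y)\frac{\phi(y)}{sy}$, and both factors decrease for $y\geq\frac{1}{s+1}$. Since the maximum is positive, $y_{s}\leq\frac{1}{s+1}$.

Finally, $\sum_{n\ \odd}p_{n}(y)=\frac12\big(1-\big(\frac{1-y}{1+y}\big)^{s}\big)<\frac12$. Hence $F(\kappa,y)\geq-\frac{\kappa}{2(3-\kappa)}>-1$.
\end{proof}

\subsection{The stability for radial functions}

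To a finite combination $h=\sum_{i}\beta_{i}g(z_{i})$ we associate the numbers
\[
T:=\sum_{i}|\beta_{i}|,\qquad J:=\sum_{n\geq0}\frac{\kappa}{\kappa-n}h_{n}^{2}.
\]
Clearly $|\langle c,h\rangle|\leq T\,M(c)$. We need combinations with $J\geq T^{2}$ for which $(h_{0},h_{1})$ points in any prescribed direction. A single optimizer suffices for the directions near $(1,0)$.

\begin{lemma}
\label{one}If $h=g(z)$ with $0\leq z\leq\sqrt{y_{s}/2}$, then $J\geq T^{2}=1$, with equality only for $z=0$.
\end{lemma}

\begin{proof}
The case $z=0$ is clear. Let $z>0$. By (\ref{ratio}), $p_{n}(z^{2})\leq4^{1-n}p_{1}(z^{2})$ for $n\geq1$. As $\kappa<\frac85$, we have $\frac{1}{\kappa-1}>\frac53$, and $\frac{n}{n-\kappa}<5$ for $n\geq2$. Therefore
\[
J-1=\sum_{n\geq1}\frac{n}{\kappa-n}p_{n}(z^{2})>p_{1}(z^{2})\Big(\frac53-5\sum_{n\geq2}4^{1-n}\Big)=0.\qedhere
\]
\end{proof}

The remaining directions are supplied by the next lemma, which is the main step of the proof.

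\begin{lemma}
\label{two}Write $y=y_{s}$ and $p_{n}=p_{n}(y_{s})$. For $1\leq r<2$, let
\[
\pi_{1}=\frac{2r-1}{r+1},\quad\pi_{2}=\frac{2-r}{r+1},\quad
\xi_{1}=\frac{1}{\sqrt r},\quad\xi_{2}=-\sqrt r,\quad\sigma=\sqrt r-\frac{1}{\sqrt r},
\]
and
\[
h=\sum_{i=1}^{2}\frac{\pi_{i}\omega_{i}}{\xi_{i}}\,g(\xi_{i}\sqrt y),\qquad
\omega_{i}=\left(\frac{1-y}{1-y\xi_{i}^{2}}\right)^{\frac s2}.
\]
Then $h_{0}=2\sigma\sqrt{p_{0}}$, $h_{1}=\sqrt{p_{1}}$, and $J\geq T^{2}$, with equality only for $r=1$.
\end{lemma}

\begin{proof}
Since $y\leq\frac12$, we have $y\xi_{i}^{2}<1$, so $h$ is well defined. Its entries are
\[
h_{n}=\sqrt{p_{n}}\,m_{n},\qquad m_{n}:=\pi_{1}\xi_{1}^{n-1}+\pi_{2}\xi_{2}^{n-1}.
\]
Here $\pi_{1},\pi_{2}>0$, $\pi_{1}+\pi_{2}=1$, and
\[
m_{0}=2\sigma,\qquad m_{1}=1,\qquad m_{2}=\sigma.
\]
If $r=1$, then $m_{n}=\mathbf{1}_{\odd}(n)$, $T=1$ and $J=F(\kappa,y)=1$. From now on, let $1<r<2$. By (\ref{ratio}),
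\begin{equation}
p_{n+1}\leq\tfrac12p_{n}\qquad(n\geq1).
\label{half}
\end{equation}
We put
\[
\tau:=\frac{sy}{1-y}\in(0,1],\qquad q_{n}:=\frac{\kappa}{n-\kappa}p_{n}\quad(n\geq2).
\]

\emph{Step 1: a comparison with the geometric distribution.} Let
\[
V_{n}:=\pi_{1}r^{1-n}+\pi_{2}r^{n-1},\qquad
Z_{n}:=V_{n}-1-\sigma^{2}\frac{(n-1)(n-4)}{2}.
\]
We have $V_{0}=1+2\sigma^{2}$, $V_{1}=1$, $V_{2}=1-\sigma^{2}$ and $V_{n+1}-2V_{n}+V_{n-1}=\sigma^{2}V_{n}$. It follows that $Z_{0}=Z_{1}=Z_{2}=0$ and
\[
Z_{n+1}-Z_{n}=\sigma^{2}\sum_{k=2}^{n}(V_{k}-1)\qquad(n\geq2).
\]
Since $(V_{n})$ is convex and $V_{1}=1$, the sequence $(V_{k}-1)_{k\geq2}$ stays positive once it is positive. This property passes to partial sums, and hence to $(Z_{n})$. As $Z_{n}\to\infty$, there is $n_{0}\geq3$ such that $Z_{n}\leq0$ for $n<n_{0}$ and $Z_{n}>0$ for $n\geq n_{0}$. Moreover,
\begin{gather*}
\sum_{n\geq0}\frac{V_{n}}{2^{n+1}}=\frac{\pi_{1}r^{2}}{2r-1}+\frac{\pi_{2}}{r(2-r)}=\frac{r^{3}+1}{r(r+1)}=1+\sigma^{2},\\
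\sum_{n\geq0}\frac{(n-1)(n-4)}{2^{n+1}}=2,
\end{gather*}
so that $\sum_{n\geq3}2^{-n}Z_{n}=0$. Consequently, if $w_{n}\geq0$ and $2^{n}w_{n}$ is nonincreasing for $n\geq3$, then
\[
\sum_{n\geq3}w_{n}Z_{n}\leq2^{n_{0}}w_{n_{0}}\sum_{n\geq3}2^{-n}Z_{n}=0.
\]
By (\ref{half}), this applies to $p_{n}$ and to $q_{n}$:
\begin{equation}
\sum_{n\geq3}p_{n}Z_{n}\leq0,\qquad\sum_{n\geq3}q_{n}Z_{n}\leq0.
\label{Z}
\end{equation}

\emph{Step 2: an upper bound for $T$.} The binomial series gives
\[
\omega_{i}^{2}=\sum_{n}p_{n}\xi_{i}^{2n},\qquad\sum_{n}np_{n}=\tau,\qquad\sum_{n}n(n-1)p_{n}=\left(1+\frac1s\right)\tau^{2}.
\]
By Jensen's inequality and (\ref{Z}),
\begin{equation}
\begin{split}
T^{2}&\leq\sum_{i=1}^{2}\pi_{i}\frac{\omega_{i}^{2}}{\xi_{i}^{2}}=\sum_{n\geq0}p_{n}V_{n}
\leq1+\frac{\sigma^{2}}{2}\sum_{n\geq0}(n-1)(n-4)p_{n}\\
&=1+\frac{\sigma^{2}}{2}\left((2-\tau)^{2}+\frac{\tau^{2}}{s}\right).
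\end{split}
\label{T}
\end{equation}

\emph{Step 3: a lower bound for $J$.} Since $F(\kappa,y)=1$,
\[
J=1+\sigma^{2}(4p_{0}-q_{2})-\sum_{n\geq3}q_{n}\left(m_{n}^{2}-\mathbf{1}_{\odd}(n)\right).
\]
For odd $n$, Jensen's inequality gives $m_{n}^{2}\leq V_{n}$. For even $n$, as $|\xi_{1}\xi_{2}|=1$,
\[
m_{n}^{2}=\left(\pi_{1}|\xi_{1}|^{n-1}+\pi_{2}|\xi_{2}|^{n-1}\right)^{2}-4\pi_{1}\pi_{2}\leq V_{n}-1+(\pi_{1}-\pi_{2})^{2},
\]
and $(\pi_{1}-\pi_{2})^{2}=9\frac{(r-1)^{2}}{(r+1)^{2}}\leq\frac94\sigma^{2}$. In both cases,
\[
m_{n}^{2}-\mathbf{1}_{\odd}(n)\leq Z_{n}+\sigma^{2}\left[\frac{(n-1)(n-4)}{2}+\frac94\mathbf{1}_{\even}(n)\right].
\]
The bracket is negative for $n=3$. Since $\kappa<\frac85$, we have $q_{2}\leq4p_{2}$, and $q_{n}\leq\frac{2}{n-1}p_{n}$ for $n\geq4$. Using (\ref{Z}) and (\ref{half}), we get
\begin{align*}
\sum_{n\geq3}q_{n}\left(m_{n}^{2}-\mathbf{1}_{\odd}(n)\right)
&\leq\sigma^{2}p_{4}\sum_{n\geq4}2^{4-n}\left[n-4+\frac32\mathbf{1}_{\even}(n)\right]\\
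&=4\sigma^{2}p_{4}\leq\sigma^{2}p_{2}.
\end{align*}
Therefore
\begin{equation}
J\geq1+\sigma^{2}(4p_{0}-5p_{2}).
\label{J}
\end{equation}

\emph{Step 4: conclusion.} Since $\tau\leq1\leq s$,
\begin{gather*}
p_{0}=\left(1+\frac\tau s\right)^{-s}\geq e^{-\tau}\geq\frac{2-\tau}{e},\\
\frac{2p_{2}}{p_{0}}\leq\frac{p_{1}}{p_{0}}=sy=\tau-\frac{\tau^{2}}{s+\tau}\leq\tau-\frac{\tau^{2}}{2s}.
\end{gather*}
Also $4-\frac52\tau\geq\frac32(2-\tau)$ and $2-\tau\geq1$. Hence
\[
4p_{0}-5p_{2}\geq\frac{2-\tau}{e}\left(4-\frac{5\tau}{2}+\frac{5\tau^{2}}{4s}\right)\geq\frac{3}{2e}(2-\tau)^{2}+\frac{5}{4e}\,\frac{\tau^{2}}{s}.
\]
Now $\frac{5}{4e}<\frac12<\frac{3}{2e}$ and $\frac{\tau^{2}}{s}\leq1\leq(2-\tau)^{2}$. So (\ref{T}) and (\ref{J}) give
\[
\frac{J-T^{2}}{\sigma^{2}}\geq\left(\frac{3}{2e}-\frac12\right)(2-\tau)^{2}-\left(\frac12-\frac{5}{4e}\right)\frac{\tau^{2}}{s}\geq\frac{11}{4e}-1>0.\qedhere
\]
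\end{proof}

These two lemmas solve the radial problem.

\begin{theorem}
\label{Trad}For every real sequence $c$ with $\sum_{n}nc_{n}^{2}<\infty$,
\begin{equation}
\sum_{n\geq0}nc_{n}^{2}\geq\kappa\Big(\sum_{n\geq0}c_{n}^{2}-M(c)^{2}\Big).
\label{seq}
\end{equation}
Equality holds if and only if $c$ is a multiple of $g(0)=(1,0,0,\dots)$ or of the sequence
\[
v_{n}^{\ast}:=\frac{\kappa}{\kappa-n}\sqrt{p_{n}(y_{s})}\ \mathbf{1}_{\odd}(n).
\]
Consequently, $\delta_{1}(u)\geq\kappa|\gamma|\,d_{1}(u)^{2}$ for all radial $u\in X_{a,b}$, with equality exactly for the multiples of the dilates of $G$ and of $U$. The constant is the best possible, since $d_{1}(U)>0$.
\end{theorem}

\begin{proof}
The maps $c\mapsto-c$ and $(c_{n})\mapsto((-1)^{n}c_{n})$ preserve both sides of (\ref{seq}), because the second one exchanges $g(z)$ and $g(-z)$. They also preserve the lines spanned by $g(0)$ and by $v^{\ast}$. So we may assume that $c_{0},c_{1}\geq0$.

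In Lemma \ref{two}, $\sigma$ runs over $[0,1/\sqrt2)$, so the ratio $h_{0}/h_{1}=2\sigma/\sqrt{sy_{s}}$ takes every value in $\big[0,\sqrt{2/(sy_{s})}\big)$. In Lemma \ref{one}, the ratio $h_{0}/h_{1}=1/(z\sqrt s)$ takes every value in $\big[\sqrt{2/(sy_{s})},\infty\big]$. Hence we can choose $h$ from one of the two lemmas, and $t\geq0$, such that
\[
c_{0}=tv_{0},\qquad c_{1}=tv_{1},\qquad\text{where }v_{n}:=\frac{\kappa}{\kappa-n}h_{n}.
\]
Note that $\sum_{n}nv_{n}^{2}<\infty$ and $\sum_{n}(\kappa-n)v_{n}^{2}=\kappa J$. Since
\[
M(c)^{2}\geq2tT\,M(c)-t^{2}T^{2}\geq2t\langle c,h\rangle-t^{2}T^{2},
\]
we obtain
\begin{align*}
\sum_{n\geq0}(n-\kappa)c_{n}^{2}+\kappa M(c)^{2}
&\geq\sum_{n\geq0}(n-\kappa)\left(c_{n}^{2}-2tc_{n}v_{n}\right)-\kappa t^{2}T^{2}\\
&=\sum_{n\geq2}(n-\kappa)(c_{n}-tv_{n})^{2}+\kappa t^{2}\left(J-T^{2}\right).
\end{align*}
The squares with $n=0,1$, the only ones with negative coefficients, vanish by the choice of $h$ and $t$. The last line is nonnegative, which proves (\ref{seq}).

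If equality holds and $c\neq0$, then $c=tv$ with $t>0$, and $J=T^{2}$. So either $z=0$ and $v=g(0)$, or $r=1$ and $v=v^{\ast}$.

Conversely, $g(0)$ clearly gives equality. The function $z\mapsto\langle v^{\ast},g(z)\rangle$ is odd, and for $0<z<1$,
\[
\langle v^{\ast},g(z)\rangle=\left(\frac{(1-y_{s})(1-z^{2})}{(1-z\sqrt{y_{s}})^{2}}\right)^{\frac s2}F\left(\kappa,z\sqrt{y_{s}}\right).
\]
The first factor is at most $1$, and the second has modulus at most $1$ by Lemma \ref{lk}. Both equal $1$ at $z=\sqrt{y_{s}}$. Thus $M(v^{\ast})=1$, and
\[
\sum_{n}(n-\kappa)(v_{n}^{\ast})^{2}+\kappa M(v^{\ast})^{2}=-\kappa F(\kappa,y_{s})+\kappa=0.
\]
So $v^{\ast}$ gives equality in (\ref{seq}), with both sides positive.

By Lemmas \ref{l1} and \ref{l2}, (\ref{seq}) says that $Q\geq\kappa|\gamma|d_{1}^{2}$ on radial functions. Moreover, $\varphi_{0}$ and $\sum_{n}v_{n}^{\ast}\varphi_{n}$ are nonzero multiples of $G$ and $U$. The remaining assertions follow from (\ref{scale}).
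\end{proof}

\subsection{The stability for general functions}

For $u\in X_{a,b}$, let $u_{0}=\sum_{n}c_{n}\varphi_{n}$ be its radial part, and let $u_{1}=u-u_{0}$. By Lemmas \ref{l1} and \ref{l2},
\begin{equation}
Q(u)=Q(u_{0})+Q(u_{1}),\qquad d_{1}(u)^{2}=d_{1}(u_{0})^{2}+\|u_{1}\|^{2},
\label{split}
\end{equation}
and
\begin{equation}
Q(u_{1})\geq\Lambda\|u_{1}\|^{2}.
\label{ang}
\end{equation}
Equality holds in (\ref{ang}) exactly on the span of the $\varphi_{0,1,j}$, that is, for $u_{1}=\frac{\zeta\cdot x}{|x|}\rho^{\Lambda/|\gamma|}G$ with $\zeta\in\R^{N}$.

\begin{proof}[Proof of Theorem \ref{E1}]
Let $S=S(N,a,b)$. By (\ref{split}),
\begin{align*}
Q(u)-S\,d_{1}(u)^{2}={}&\left[Q(u_{0})-\kappa|\gamma|d_{1}(u_{0})^{2}\right]+\left(\kappa|\gamma|-S\right)d_{1}(u_{0})^{2}\\
&+\left[Q(u_{1})-\Lambda\|u_{1}\|^{2}\right]+(\Lambda-S)\|u_{1}\|^{2}.
\end{align*}
By Theorem \ref{Trad} and (\ref{ang}), the four terms are nonnegative, and they all vanish if and only if $u_{0}$ and $u_{1}$ are as in (1) and (2). In view of (\ref{scale}), this proves the inequality and identifies its cases of equality. These include $U$ if $\kappa|\gamma|\leq\Lambda$, and $\varphi_{0,1,j}$ if $\Lambda\leq\kappa|\gamma|$. Both functions have $d_{1}>0$, so $S$ cannot be increased.
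\end{proof}

\begin{proof}[Proof of Theorem \ref{E2}]
We first show that if $\sum_{n}c_{n}^{2}=1$ and $M=M(c)$, then
\begin{equation}
\sum_{n}nc_{n}^{2}\geq\frac{17}{10}(1-M).
\label{norm}
\end{equation}
For $M\geq\frac{4}{13}$ this follows from (\ref{seq}), because $M\leq1$ and $\kappa(1+M)\geq\frac{17}{10}$.

Let $M<\frac{4}{13}$. Put $R^{2}:=\sum_{n\geq3,\,\odd}c_{n}^{2}$ and $z=(s+1)^{-1/2}$. Then $|c_{0}|\leq M$ and
\[
\Big|\sum_{n\ \odd}c_{n}g_{n}(z)\Big|=\frac12\left|\langle c,g(z)-g(-z)\rangle\right|\leq M.
\]
By (\ref{P}), (\ref{tail}) and the Cauchy-Schwarz inequality, $|c_{1}|\leq2M+R/\sqrt3$, and so $c_{1}^{2}\leq6M^{2}+R^{2}$. Hence
\[
2-\sum_{n}nc_{n}^{2}=\sum_{n}(2-n)c_{n}^{2}\leq2c_{0}^{2}+c_{1}^{2}-R^{2}\leq8M^{2}.
\]
The concave function $2-8M^{2}-\frac{17}{10}(1-M)$ is positive at $M=0$ and at $M=\frac{4}{13}$. This proves (\ref{norm}).

Now let $K=\min\{\Lambda,\frac{17}{10}|\gamma|\}$ and $u\in X_{a,b}$. By (\ref{split}), (\ref{ang}), the homogeneous form of (\ref{norm}), and Lemma \ref{l2},
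\begin{align*}
Q(u)&\geq K\left(\|u_{0}\|^{2}-\|u_{0}\|M(c)\right)+K\|u_{1}\|^{2}\\
&\geq K\left(\|u\|^{2}-\|u\|M(c)\right)=\frac K2\,d_{2}(u)^{2}.
\end{align*}
The inequality of the theorem follows from (\ref{scale}).

For $u=\varphi_{0,1,j}$ we have $\delta_{1}(u)\leq Q(u)=\Lambda$ and $d_{2}(u)^{2}=2$. So equality holds when $K=\Lambda$. In the remaining case, the choice $u=\varphi_{1}$ shows that the best constant is at most
\[
\frac{|\gamma|}{2(1-\sqrt P)}<\frac{|\gamma|}{2(1-e^{-1/2})}<\frac32\cdot\frac{17}{20}|\gamma|.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE91} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BL85} H. Brezis and E. H. Lieb, \emph{Sobolev inequalities with remainder terms}, J. Funct. Anal. 62 (1985), 73--86.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{First order interpolation inequalities with weights}, Compositio Math. 53 (1984), 259--275.

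\bibitem{CC09} F. Catrina and D. G. Costa, \emph{Sharp weighted-norm inequalities for functions with compact support in $\R^{N}\setminus\{0\}$}, J. Differential Equations 246 (2009), 164--182.

\bibitem{CFL21} C. Cazacu, J. Flynn and N. Lam, \emph{Short proofs of refined sharp Caffarelli-Kohn-Nirenberg inequalities}, J. Differential Equations 302 (2021), 533--549.

\bibitem{CFLL} C. Cazacu, J. Flynn, N. Lam and G. Lu, \emph{Caffarelli-Kohn-Nirenberg identities, inequalities and their stabilities}, J. Math. Pures Appl. 182 (2024), 253--284; arXiv:2211.14622.

\bibitem{Cos08} D. G. Costa, \emph{Some new and short proofs for a class of Caffarelli-Kohn-Nirenberg type inequalities}, J. Math. Anal. Appl. 337 (2008), 311--317.

\bibitem{DFLL} A. X. Do, J. Flynn, N. Lam and G. Lu, \emph{$L^{p}$-Caffarelli-Kohn-Nirenberg inequalities and their stabilities}, arXiv:2310.07083.

\bibitem{DLLN} A. X. Do, N. Lam, G. Lu and V. H. Nguyen, \emph{Caffarelli-Kohn-Nirenberg and weighted Gaussian Poincar\'e inequalities: a complete characterization of sharp $L^{2}$ stability and $L^{p}$ extensions}, arXiv:2606.08939.

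\bibitem{DLLN2} A. X. Do, N. Lam, G. Lu and V. H. Nguyen, \emph{A Fourier approach to the sharp stability of Heisenberg Uncertainty Principles of higher and fractional orders: a new perspective}, arXiv:2609.31949.

\bibitem{Fat21} M. Fathi, \emph{A short proof of quantitative stability for the Heisenberg-Pauli-Weyl inequality}, Nonlinear Anal. 210 (2021), 112403.

\bibitem{Kon23} T. K\"onig, \emph{On the sharp constant in the Bianchi-Egnell stability inequality}, Bull. Lond. Math. Soc. 55 (2023), 2070--2075.

\bibitem{McV21} S. McCurdy and R. Venkatraman, \emph{Quantitative stability for the Heisenberg-Pauli-Weyl inequality}, Nonlinear Anal. 202 (2021), 112147.

\bibitem{Per} A. Perelomov, \emph{Generalized Coherent States and Their Applications}, Springer, Berlin, 1986.

\bibitem{Sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, Providence, 1975.

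\bibitem{WW} Z. Wei and D. Wu, \emph{Sharp $L^{2}$ stability for anisotropic radial Caffarelli-Kohn-Nirenberg inequalities}, arXiv:2610.40360.

\end{thebibliography}
\end{document}
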